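\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic Choquard-Pekar Equations]{Universal Bounds and a Liouville
Theorem for Parabolic Choquard-Pekar Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of
\[
u_t-\Delta u=(\Phi^{\alpha/n}*u^p)u^{p-1}
\]
in an arbitrary open subset of $\R^n\times\R$, where $\Phi$ is the heat kernel,
$*$ is space-time convolution, and $\alpha\in(0,n+2)$. For $\alpha\ge n-2$ and
$1<p<p_c$, where $p_c=(2n-(\alpha-2)_+)/(n-2)$ if $n\ge3$ and $p_c=\infty$ if
$n\le2$, we prove a scale invariant pointwise bound whose constant does not
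depend on the solution, its past, or the domain. It gives the optimal initial
blow-up rate, type~I blow-up at the final time, and the nonexistence of
nontrivial entire solutions. When $n\ge3$ and $\alpha>2$, the bound fails for
every $p\ge p_c$. The bound persists for nearby exponents and for two-sided
inequalities, and $\Phi^{\alpha/n}$ may be replaced by the fundamental solution
of any fractional power of the heat operator with exponent at most two and less
than $(n+2)/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Our subject is the parabolic Choquard-Pekar equation
\begin{equation}\label{eq}
Hu=(K*u^p)u^{p-1}\quad\text{in }D,
\end{equation}
where $Hu=u_t-\Delta u$, $p>1$, $D$ is an open subset of $\R^n\times\R$,
$n\ge1$, the convolution is taken in $\R^n\times\R$, and
\[
K(x,t)=t^{-\alpha/2}e^{-\frac{|x|^2}{4\kappa t}}\chi_{(0,\infty)}(t),
\qquad \alpha\in(0,n+2),\quad\kappa>0.
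\]
Up to a constant factor, which can be absorbed into $u$, the kernel $K$ is the
fundamental solution of $(\partial_t-\kappa\Delta)^s$ with
\[
s=\frac{n+2-\alpha}{2}.
\]
For $\kappa=n/\alpha$ it is also a multiple of $\Phi^{\alpha/n}$, where $\Phi$
is the heat kernel. By a \emph{solution} of \eqref{eq} we mean a measurable
function $u:\R^n\times\R\to[0,\infty)$ such that $u\in C^{2,1}(D)$, $K*u^p$ is
finite in $D$, and \eqref{eq} holds pointwise. Nothing else is assumed about $u$
outside $D$. Solutions of the inequalities below are understood in the same way.

These kernels were introduced into the Choquard-Pekar problem by Taliaferro
\cite{T17}. He asked when the nonnegative solutions of
\begin{equation}\label{one}
0\le Hu\le (K*u^\lambda)u^\sigma\quad\text{in }\Omega\times(0,T)
\end{equation}
which vanish for $t\le0$ and belong to $L^\lambda(\R^n\times(0,T))$ obey a
pointwise bound as $t\to0^+$. On the line $(\lambda,\sigma)=(p,p-1)$, which
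corresponds to the classical Choquard-Pekar nonlinearity, his Theorem~1.3 shows
that no bound of any kind exists once $p$ exceeds
\[
p_0=\max\left\{1+\frac{n+4-\alpha}{2n},\ \frac{2(n+2)}{n+\alpha}\right\}.
\]
Above $p_0$, therefore, a bound for \eqref{eq} has to come from the equation
itself.

For the local equation $Hu=u^p$, the corresponding theory reaches the Sobolev
exponent. Pol\'a\v cik, Quittner, and Souplet \cite{PQS} reduced universal
bounds to a Liouville theorem for entire solutions. Bidaut-V\'eron \cite{BV} had
proved such a theorem in part of the subcritical range, and Quittner \cite{Q21}
proved it in the whole range using the Giga-Kohn monotonicity formula. He also
treated homogeneous gradient systems \cite{Q22}; when $\alpha=n$ and $\kappa=1$,
equation \eqref{eq} can be written as a system of that type. Recently Guo,
Ouyang, and Xie \cite{GOX} obtained the optimal theorem for $H^su=u^p$, $0<s<1$,
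and Guo, Wang, and Yuan \cite{GWY} obtained it for the H\'enon equation. For
Choquard terms without memory, there are Fujita type results \cite{FG} and, in
bounded domains, estimates in terms of the initial data for part of the
subcritical range \cite{Q24}. Apart from the special case just mentioned, we are
not aware of any pointwise bound for \eqref{eq} with $p>p_0$. This leads to the
following question.

\begin{ques}\label{ques}
For which $p$ do the solutions of \eqref{eq} satisfy a pointwise bound that does
not depend on the solution, and what is the best such bound?
\end{ques}

For $z=(x,t)$ let $|z|=\max\{|x|,|t|^{1/2}\}$, and let $d(z)$ be the distance in
this metric from $z$ to the complement of $D$. Define
\[
a=\frac{n+4-\alpha}{2(p-1)}=\frac{1+s}{p-1},\qquad
p_c=\begin{cases}\dfrac{2n-(\alpha-2)_+}{n-2}&\text{if }n\ge3\\[2mm]
\infty&\text{if }n\le2.\end{cases}
\]
One always has $p_c>p_0$. For example, $p_0=5/3$ and $p_c=5$ when $n=\alpha=3$.
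Our main result is the following.

\begin{thm}\label{thm1}
Suppose $\alpha\in(0,n+2)$, $\alpha\ge n-2$, and $1<p<p_c$. Then there is a
constant $C=C(n,\alpha,\kappa,p)$ such that every solution of \eqref{eq}
satisfies
\begin{equation}\label{bound}
u(z)\le C\,d(z)^{-a}\quad\text{for }z\in D.
\end{equation}
In particular, the only solution in $D=\R^n\times\R$ is $u\equiv0$.
\end{thm}

When $D=\Omega\times(0,T)$, the estimate reads
\begin{equation}\label{cyl}
u(x,t)\le C\left(t^{-a/2}+(T-t)^{-a/2}
+\operatorname{dist}(x,\partial\Omega)^{-a}\right).
\end{equation}
This is an initial bound of the kind sought in \cite{T17}. With $\Omega=\R^n$,
it also shows that all finite time blow-up is of type~I and that all global
solutions decay at least like $t^{-a/2}$. If $n\le2$, Theorem \ref{thm1} covers
every $\alpha$ and every $p>1$.

The next theorem contains Theorem \ref{thm1}. It shows that, in an open region
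of the $\lambda\sigma$-plane, the arbitrarily large solutions of \eqref{one}
disappear when the lower bound in \eqref{one} is close to the upper bound. For
the analogous effect in local inequalities see \cite{T09}.

\begin{thm}\label{thm2}
Let $\alpha$ and $p$ be as in Theorem \ref{thm1}. There are constants
$\delta\in(0,1)$ and $C$, depending only on $n,\alpha,\kappa,p$, with the
following property. If $|\lambda-p|+|\sigma-(p-1)|\le\delta$ and $u$ is a
solution of
\begin{equation}\label{two}
(1-\delta)(K*u^\lambda)u^\sigma\le Hu\le(K*u^\lambda)u^\sigma\quad\text{in }D,
\end{equation}
then
\[
u\le Cd^{-\gamma}\quad\text{and}\quad Hu\le Cd^{-\gamma-2}\quad\text{in }D,
\qquad\text{where }\gamma=\frac{n+4-\alpha}{\lambda+\sigma-1}.
\]
\end{thm}

The exponent $p_c$ cannot be improved when $\alpha>2$.

\begin{thm}\label{thm3}
Suppose $n\ge3$, $2<\alpha<n+2$, and $p\ge p_c$. Then for every $A>0$ there is a
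time independent solution of \eqref{eq} in $B_1(0)\times\R$ with $u(0,t)=A$. If
$p=p_c$, there is also a bounded positive solution in $\R^n\times\R$.
\end{thm}

The initial rate in \eqref{cyl} is attained for all $p>p_0$, within the class of
functions considered in \cite{T17}.

\begin{thm}\label{thm4}
Suppose $\alpha\in(0,n+2)$ and $p>p_0$. Then \eqref{eq} has a solution in
$\R^n\times(0,1)$ which vanishes for $t\le0$, belongs to
$L^p(\R^n\times(0,1))$, and satisfies $u(0,t)\ge ct^{-a/2}$ for $0<t<1$, where
$c>0$.
\end{thm}

\begin{rem}
Theorems \ref{thm1}, \ref{thm3}, and \ref{thm4} show that, for $\alpha>2$ and
$\alpha\ge n-2$, a universal bound exists if and only if $p<p_c$, and they
identify the best initial rate for $p_0<p<p_c$. Theorems \ref{thm1} and
\ref{thm2} also hold when $\alpha<2$ and $1<p\le2$ (see Remark \ref{remF}). Hence
the cubic equation $p=2$ is covered for every $\alpha$ when $n\le4$. We do not
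treat the remaining cases with $\alpha<n-2$. We also do not claim that $p_c$ is
optimal when $n\ge3$ and $\alpha\le2$, and for $p\ge p_c$ we do not decide
whether bounds with a constant depending on $u$ exist.
\end{rem}

The general plan of the proof is the one used in \cite{GOX}, which builds on
\cite{Q21}. For a bounded entire solution, a local energy inequality makes
$\iint u_t^2$ small, whereas compactness and an elliptic Liouville theorem
prevent it from being small. Both halves need new arguments here.

First, the lower bound in \cite{GOX} rests on the fact that the height of a
solution determines its length scale. In \eqref{eq} the potential $K*u^p$ may be
generated far away, so that height and length scale are independent. We
therefore blow up at an extremal level of $Hu/u$, measured with respect to
$u^2\,dx\,dt$, and normalize the amplitude separately.

Second, the energy in \cite{GOX} comes from an extension problem for $0<s<1$,
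while we allow $0<s\le2$. We use instead the sign of the imaginary part of the
Fourier transform of $K$, a device familiar from Volterra equations, and
localize it by a commutator estimate. This sign is the only reason for the
hypothesis $\alpha\ge n-2$, which is equivalent to $s\le2$.

Section \ref{sec2} contains the kernel estimates and a compactness lemma.
Bounded entire solutions are ruled out in Section \ref{sec3}. Theorem \ref{thm2}
is proved in Section \ref{sec4}, and Theorems \ref{thm3} and \ref{thm4} in
Sections \ref{sec5} and \ref{sec6}. The elliptic Liouville theorem that we need
is in Appendix \ref{secA}.

We write $N=n+2$, $r\cdot z=(rx,r^2t)$, $B_r=B_r(0)$, and
\[
Q_r=\{|z|<r\},\qquad Q_r^+=B_r\times(3r^2,4r^2).
\]
The translates of these sets by $z$ are $Q_r(z)$ and $Q_r^+(z)$, and $(u)_Q$ is
the mean of $u$ over $Q$. The letters $C$ and $c$ stand for positive constants
that may change from line to line.

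\section{Preliminary Lemmas}\label{sec2}

We use the standard interior $L^q$, H\"older, and Schauder estimates for $H$
without comment; see \cite{Lie}. Note that $K(r\cdot z)=r^{-\alpha}K(z)$ and
$K(z)\le C|z|^{2s-N}$. By Young's inequality,
\begin{equation}\label{young}
f\mapsto K*(f\chi_{Q_R})\ \text{ maps }L^{N/m}(Q_R)\text{ to }L^{N/m'}(Q_R)
\quad\text{if }m'>m-2s,
\end{equation}
where $m,m'\in[0,N]$ and $L^{N/0}=L^\infty$. It also maps bounded sets of
$L^\infty(Q_R)$ to bounded sets of a H\"older space. The same statements hold
for $\Phi$, with $s=1$.

\begin{lem}\label{lin}
Let $u\in C^{2,1}(Q_{3r})$ be nonnegative.
\begin{enumerate}
\item[(i)] If $Hu\ge0$, then $(u)_{Q_r}\le C\inf_{Q_r^+}u$.
\item[(ii)] If $Hu\le F$, where $F\ge0$ is bounded in $Q_{2r}$, then
$u\le\Phi*(F\chi_{Q_{2r}})+C(u)_{Q_{2r}}$ in $Q_r$. In particular, for
$1\le q\le\infty$,
\[
\|u\|_{L^q(Q_r)}\le Cr^2\|F\|_{L^q(Q_{2r})}+Cr^{N/q}(u)_{Q_{2r}}.
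\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), compare $u$ with the solution of the Dirichlet heat equation in
$B_{2r}$ having data $u(\cdot,t)$ at time $t$, and average over
$t\in(-r^2,r^2)$. For (ii), apply the mean value inequality to the subsolution
$(u-\Phi*(F\chi_{Q_{2r}}))_+$, which is at most $u$.
\end{proof}

\begin{lem}\label{ker}
Let $P(x,t)=1+t^{-1}+|x|^2t^{-2}$ for $t>0$.
\begin{enumerate}
\item[(i)] For every $k\ge0$ we have $P(z)^kK(z)\le C_kK(z+e)$ whenever
$|z|\ge1/2$, $t>0$, and $e\in B_2\times(2,5)$.
\item[(ii)] Suppose $R\ge2r$, $f\ge0$ vanishes in $Q_R$, $c_0\ge0$, and
$h=K*f+c_0$ is finite somewhere in $Q_r^+$. Then $h\in C^{2,1}(Q_r)$ and
\[
h+r|\nabla h|+r^2|h_t|+rR\,|h_t-\kappa\Delta h|\le C\inf_{Q_r^+}h
\quad\text{in }Q_r.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=(y,t')$ and $X=|x|^2/(t(t+1))$. By the Cauchy-Schwarz inequality,
\[
\frac{|x+y|^2}{t+t'}\le\frac{|x|^2}{t+1}+\frac{|y|^2}{t'-1}\le\frac{|x|^2}{t+1}+4.
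\]
Hence $K(z)\le CP(z)^{\alpha/2}e^{-X/(4\kappa)}K(z+e)$. If $t\ge1/4$, then
$P\le5+5X$. If $t<1/4$, then $|x|\ge1/2$, so $1/t\le5X$ and $P\le C(1+X)^2$.
This proves (i).

For (ii) we may scale to $r=1$. We have $|\nabla K|+|D^2K|+|K_t|\le CPK$ and
\[
K_t-\kappa\Delta K=(s-1)K/t.
\]
Moreover $1/t\le P(z)/|z|$ when $|z|\ge1$. Indeed, either $t\ge|z|$, or
$|z|=|x|$ and $|x|/t\le P$. If $z\in Q_1$, $z^+\in Q_1^+$, and $z'\notin Q_R$,
then $|z-z'|\ge R/2\ge1$ and $z^+-z\in B_2\times(2,5)$. Now apply (i) at $z-z'$
and integrate against $f(z')$.
\end{proof}

Splitting $u^\lambda$ into a near part and a far part, we see from Lemma
\ref{ker}(ii) that $K*u^\lambda$ is locally H\"older continuous in $D$ for every
solution $u$.

\begin{lem}\label{sign}
If $\alpha\ge n-2$ and $F\in C^1_c(\R^n\times\R)$ is real valued, then
$\iint F_t\,(K*F)\le0$.
\end{lem}

\begin{proof}
For $\eps>0$, the Fourier transform of $K_\eps=e^{-\eps t}K\in L^1$ is
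\[
\widehat K_\eps(\xi,\zeta)
=(4\pi\kappa)^{n/2}\Gamma(s)\,(\eps+\kappa|\xi|^2+i\zeta)^{-s}.
\]
Since $0<s\le2$, its argument lies in $(-\pi,0)$ for $\zeta>0$ and in $(0,\pi)$
for $\zeta<0$. Thus
\[
\iint F_t\,(K_\eps*F)
=c\iint\zeta\,\operatorname{Im}\widehat K_\eps\,|\widehat F|^2\le0.
\]
Let $\eps\to0$.
\end{proof}

The distant part of the convolution can leave a trace in a blow-up limit, as it
does for $H^s$ in \cite{CGLO}. The next lemma identifies this trace. Here and
below, a term $\eps K*u^p$ is understood to be zero when $\eps=0$.

\begin{lem}\label{comp}
Let $1<p<p_c$, $\lambda_j\to p$, $\sigma_j\to p-1$, $\delta_j\to0$,
$R_j\to\infty$, and $\eps_j,c_j\ge0$. Suppose $u_j\ge0$ is measurable in
$\R^n\times\R$ and $C^{2,1}$ in $Q_{R_j}$, that
$v_j=\eps_jK*u_j^{\lambda_j}+c_j$ is finite in $Q_{R_j}$, and that
\[
(1-\delta_j)g_j\le Hu_j\le g_j:=v_ju_j^{\sigma_j}\quad\text{in }Q_{R_j}.
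\]
Assume that $\{u_j\}$ and $\{g_j\}$ are bounded in $L^2(Q_R)$ for every $R$, and
that $\liminf\|u_j\|_{L^2(Q_1)}>0$. Then, along a subsequence,
$\eps_j\to\eps<\infty$, and $u_j\to u\not\equiv0$ and $v_j\to v$ locally
uniformly, where $u\in C^{2,1}(\R^n\times\R)$ and
\[
Hu=vu^{p-1},\qquad v=\eps K*u^p+h,\qquad h\ge0,\qquad h_t=\kappa\Delta h.
\]
If $vu^{p-1}$ is bounded, then $h$ is constant. If $u$ is independent of $t$,
then $u>0$ and $h$ is constant.
\end{lem}

\begin{proof}
The sequence $\{u_j\}$ is bounded in $W^{2,1}_2(Q_R)$ for every $R$. It is
therefore precompact in $L^2(Q_R)$ and bounded in $L^{N/m}(Q_R)$ for
$(n-2)_+/2<m\le N$. In particular $\iint_{Q_1}u_j\ge c$ for large $j$, so Lemma
\ref{lin}(i) gives
\begin{equation}\label{low}
u_j\ge cR^{-N}\quad\text{in }Q_R^+\quad\text{for }R\ge1\text{ and }j\ge j(R).
\end{equation}
The bound on $g_j$ now yields $\inf_{Q_R^+}v_j\le C(R)$. Since $v_j\ge c\eps_j$
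in $Q_1^+$, the sequence $\{\eps_j\}$ is bounded. Write
\begin{equation}\label{split}
v_j=\eps_jK*(u_j^{\lambda_j}\chi_{Q_{2R}})+h_{j,R}.
\end{equation}
By Lemma \ref{ker}(ii), for $1\le r\le R$ and large $j$,
\begin{equation}\label{far}
h_{j,R}+|\nabla h_{j,R}|+|\partial_th_{j,R}|
+R\,|(\partial_t-\kappa\Delta)h_{j,R}|\le C(r)\quad\text{in }Q_r.
\end{equation}

We claim that $\{u_j\}$ is locally bounded. Fix $q\in(p,p_c)$. By the definition
of $p_c$, there is $m_0\in((n-2)_+/2,\,n/2)$ such that
\[
(q-1)m_0<1+s\quad\text{and}\quad(q-2)m_0<2.
\]
Then $qm_0<N$, $m_0+2<N$, and there is $\beta\in(0,1)$ such that
\[
\max\{(2q-1)m-2s,\ (q-1)m\}<m+2-2\beta\quad\text{for }0<m\le m_0.
\]
Suppose $\{u_j\}$ is locally bounded in $L^{N/m}$ for some $m\in(0,m_0]$, as we
know it is for $m=m_0$. For large $j$ we have $u_j^{\lambda_j}\le1+u_j^q$ and
$u_j^{\sigma_j}\le1+u_j^{q-1}$. By \eqref{young}, \eqref{split}, \eqref{far},
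and H\"older's inequality, $\{g_j\}$ is locally bounded in
$L^{N/(m+2-2\beta)}$. By Lemma \ref{lin}(ii), $\{u_j\}$ is then locally bounded
in $L^{N/(m-\beta)_+}$. The claim follows after finitely many steps.

Consequently $\{v_j\}$ and $\{u_j\}$ are locally bounded in a H\"older space,
and a subsequence converges locally uniformly. The limit satisfies
$Hu=vu^{p-1}$, and $u\in C^{2,1}$ by Schauder theory. The functions
\[
h_R:=\lim_{j\to\infty}h_{j,R}=v-\eps K*(u^p\chi_{Q_{2R}})\ge0
\]
decrease to $h=v-\eps K*u^p$ as $R\to\infty$. By \eqref{far}, $h$ is continuous
and $h_t=\kappa\Delta h$.

Suppose $vu^{p-1}$ is bounded. By \eqref{low}, $v\le CR^{N(p-1)}$ in $Q_R^+$,
and hence $h\le CR^{N(p-1)}$ in $Q_R$ by Lemma \ref{ker}(ii). Thus $h$ is a
polynomial. By Harnack's inequality, $h(x,t)\le Ch(0,0)$ for $|x|^2<-t$, so $h$
is independent of $t$. A nonnegative harmonic function on $\R^n$ is constant.

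Finally, if $u$ is independent of $t$, then $u>0$ by \eqref{low}. Hence
$v=u^{1-p}Hu$ and $h$ are independent of $t$, and again $h$ is constant.
\end{proof}

\section{Bounded entire solutions}\label{sec3}

This section is devoted to the following theorem, which is the core of the
paper.

\begin{thm}\label{core}
Suppose $\alpha\ge n-2$, $1<p<p_c$, and $c_0\ge0$. Let
$u\in C^{2,1}(\R^n\times\R)$ be nonnegative, let $v=K*u^p+c_0$ be finite, and
let
\[
Hu=g:=vu^{p-1}\quad\text{in }\R^n\times\R.
\]
If $u$ and $g$ are bounded, then $u\equiv0$.
\end{thm}

\begin{proof}
Suppose not. After a translation $u(0)>0$, and then $g(0)>0$. Constants in this
proof may depend on $u$. Put $W=vu^{p-2}$ where $u>0$ and $W=0$ elsewhere, so
that $g=Wu$.

\medskip\noindent\textbf{Step 1. Two rough bounds.}
By Lemma \ref{lin}(i), $u\ge cR^{-N}$ in $Q_R^+$ for $R\ge1$, so
$v\le CR^{N(p-1)}$ there. We apply Lemma \ref{ker}(ii) to the part of $u^p$
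outside $Q_{2R}$ and use the boundedness of $u$ inside. This gives $b>0$ such
that
\begin{equation}\label{poly}
v\le CR^b\quad\text{in }Q_R\quad\text{for }R\ge1.
\end{equation}
Since $W^{2p}u^2=v^{2p}u^{2(p-1)^2}$ where $u>0$, it follows that
\begin{equation}\label{poly2}
\iint_{Q_R}W^{2p}u^2\le CR^{b_1}\quad\text{for }R\ge1,\qquad b_1:=2pb+N.
\end{equation}

Next we show that
\begin{equation}\label{mean}
(u)_{Q_\ell(z)}\le C\ell^{-a}\quad\text{for all }\ell>0\text{ and all }z.
\end{equation}
Fix $\ell$, and let $M_z=(u)_{Q_\ell(z)}$ and $M=\sup_zM_z<\infty$. In
$Q_\ell^+(z)$ we have $u\ge cM_z$ and, by Jensen's inequality,
$v\ge c\ell^{2s}M_z^p$. By the maximum principle,
\[
u\ge\Phi*(g\chi_{Q_\ell^+(z)})\ge c\ell^{2+2s}M_z^{2p-1}
\quad\text{in }Q_\ell(z+(0,6\ell^2)).
\]
Hence $M\ge c\ell^{2+2s}M^{2p-1}$, which is \eqref{mean}.

\medskip\noindent\textbf{Step 2. Choice of the radii.}
The condition $p<p_c$ implies $2a>n-2$. Fix $\eta\in(0,1)$ and then
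$\theta\in(0,p-1)$ such that
\begin{equation}\label{par}
(2a+4)\eta\le2a-(n-2)\quad\text{and}\quad
\theta\Bigl(2+\frac{b_1}{p-1}\Bigr)<\frac\eta2.
\end{equation}
For $R\ge1$ define
\[
E(R)=\iint_{Q_R}g^2,\qquad
\Lambda(R)=\sup_{\tau>0}\ \tau^{2+\theta}\iint_{Q_R\cap\{W>\tau\}}u^2.
\]
Both functions are positive and nondecreasing. They grow at most polynomially,
by \eqref{poly2} and the boundedness of $u$ and $g$. Hence
$E(8R)\Lambda(8R)\le CE(R)\Lambda(R)$ along some sequence $R\to\infty$. From now
on $R$ belongs to this sequence, so that
\begin{equation}\label{doub}
E(8R)\le CE(R)\quad\text{and}\quad\Lambda(8R)\le C\Lambda(R).
\end{equation}

Cover $Q_{4R}$ by cylinders of radius $\ell=R^{1-\eta}$ whose doubles lie in
$Q_{8R}$ and have bounded overlap. Lemma \ref{lin}(ii) and \eqref{mean} give
$\iint_{Q_{4R}}u^2\le C\ell^4E(8R)+C\ell^{-2a}R^N$. By \eqref{par},
$\ell^{-2a}R^N\le R^{4-4\eta}$. Since $E(R)\ge E(1)>0$, we obtain
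\begin{equation}\label{L2}
\iint_{Q_{4R}}u^2\le CR^{4-4\eta}E(R).
\end{equation}
By the Cauchy-Schwarz and Caccioppoli inequalities,
\begin{equation}\label{H1}
\iint_{Q_{4R}}gu+\iint_{Q_{3R}}|\nabla u|^2\le CR^{2-2\eta}E(R).
\end{equation}

\medskip\noindent\textbf{Step 3. The energy inequality.}
We claim that
\begin{equation}\label{energy}
\iint_{Q_{2R}}u_t^2\le CR^{-\eta/2}E(R).
\end{equation}
Let $0\le\varphi\le1$ be smooth, equal to $1$ in $Q_{2R}$, and supported in
$Q_{3R}$, with $R|\nabla\varphi|+R^2|\varphi_t|\le C$. Put $f=u^p$, and note
that $vf=gu$. Multiplying the equation by $\varphi^2u_t$ and integrating by
parts, we get
\begin{equation}\label{e1}
\frac34\iint\varphi^2u_t^2\le CR^{-2}\iint_{Q_{3R}}|\nabla u|^2
+\frac1p\iint\varphi^2vf_t.
\end{equation}
Now let $\ell=R^{1-\eta/2}$. Write $K=K_1+K_2$ with
$K_1(z)=\chi(\ell^{-1}\cdot z)K(z)$, where $0\le\chi\le1$ is smooth, equal to
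$1$ in $Q_{1/2}$, and supported in $Q_1$. Then
\[
\varphi v=c_0\varphi+K*(\varphi f)+T_1+T_2,\qquad
T_i:=\varphi\,(K_i*f)-K_i*(\varphi f).
\]
We estimate the contribution of each term to the last integral in \eqref{e1}.

Since $\varphi f_t=(\varphi f)_t-\varphi_tf$, Lemma \ref{sign} gives
\begin{equation}\label{e2}
\iint\varphi f_t\bigl(c_0\varphi+K*(\varphi f)\bigr)
\le-\iint\varphi_tf\bigl(2c_0\varphi+K*(\varphi f)\bigr)
\le CR^{-2}\iint_{Q_{3R}}gu.
\end{equation}
Since $K_1$ is supported in $Q_\ell$, we have $|T_1|\le C(\ell/R)v$. Therefore
\begin{equation}\label{e3}
\frac1p\iint\varphi|f_tT_1|\le C\frac\ell R\iint\varphi|u_t|g
\le\frac14\iint\varphi^2u_t^2+CR^{-\eta}E(R).
\end{equation}
In the remaining term we integrate by parts in $t$. The kernel $K_2$ is smooth,
vanishes in $Q_{\ell/2}$, and satisfies
$\ell^2|\partial_tK_2(z)|\le CP(\ell^{-1}\cdot z)K(z)$ for $t>0$. For $Y,k\ge1$
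we have $P\le Y+Y^{1-k}P^k$. Lemma \ref{ker}(i) therefore gives
\[
\ell^2|\partial_tK_2(z)|\le CYK(z)+C_kY^{1-k}K(z+(0,3\ell^2)).
\]
Take $Y=R^{\eta/2}$, and fix $k$ with $(k-1)\eta/2\ge b+N$. By \eqref{poly},
\[
|\partial_tK_2|*f\le C\ell^{-2}\bigl(R^{\eta/2}v+R^{-N}\bigr)
\quad\text{in }Q_{3R}.
\]
Differentiation under the integral is justified by Lemma \ref{ker}(i), and it
gives $|\partial_t(\varphi T_2)|\le CR^{-2}v+2|\partial_tK_2|*f$. Since $f$ is
bounded,
\begin{equation}\label{e4}
\Bigl|\iint\varphi f_tT_2\Bigr|=\Bigl|\iint f\,\partial_t(\varphi T_2)\Bigr|
\le CR^{-2+\eta}\Bigl(R^{\eta/2}\iint_{Q_{3R}}gu+1\Bigr).
\end{equation}
Combining \eqref{e1}--\eqref{e4} with \eqref{H1} proves \eqref{energy}.

\medskip\noindent\textbf{Step 4. Choice of the length scale.}
Choose $\tau=\tau(R)>0$ such that
\begin{equation}\label{tau}
\tau^{2+\theta}J\ge\tfrac12\Lambda(R),\qquad\text{where }
J:=\iint_{Q_R\cap\{W>\tau\}}u^2.
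\end{equation}
For any $\tau_0>0$, summing over the sets $\{2^i\tau_0<W\le2^{i+1}\tau_0\}$,
$i\ge0$, and using \eqref{doub}, we find
\begin{equation}\label{tail}
\iint_{Q_{2R}\cap\{W>\tau_0\}}g^2\le C\tau_0^{-\theta}\Lambda(R).
\end{equation}
Taking $\tau_0=R^{-2}$ gives
$E(R)\le R^{-4}\iint_{Q_R}u^2+CR^{2\theta}\Lambda(R)$. By \eqref{L2} the first
term can be absorbed when $R$ is large, so
\begin{equation}\label{EL}
E(R)\le CR^{2\theta}\Lambda(R).
\end{equation}
By \eqref{tau}, \eqref{L2}, and \eqref{EL}, we have
$1\le C\tau^{2+\theta}R^{4+2\theta-4\eta}$. Thus
\[
L:=R\sqrt\tau\to\infty.
\]
By \eqref{tau} and \eqref{poly2}, $\Lambda(1)\le C\tau^{2+\theta-2p}R^{b_1}$.
Since $2p-2-\theta>p-1$, this implies $\tau\le CR^{b_1/(p-1)}$. It now follows
from \eqref{par}, \eqref{energy}, and \eqref{tau}--\eqref{EL} that
\begin{equation}\label{key}
\iint_{Q_{2R}\cap\{W>\tau\}}g^2\le C\tau^2J
\quad\text{and}\quad
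\iint_{Q_{2R}}u_t^2\le\beta\tau^2J,
\end{equation}
where $0<\beta=\beta(R)\to0$.

\medskip\noindent\textbf{Step 5. Choice of the center and the amplitude.}
Let $r=\tau^{-1/2}$, $\tilde u(z)=u(r\cdot z)$, and
$\mathcal S=\{H\tilde u>\tilde u\}$. Define
\[
\tilde J=\iint_{Q_L\cap\mathcal S}\tilde u^2=r^{-N}J>0,\qquad
\Theta=(H\tilde u)^2\chi_{\mathcal S}+\beta^{-1}\tilde u_t^2.
\]
Then \eqref{key} gives $\iint_{Q_{2L}}\Theta\le C\tilde J$. For $z\in Q_{L+1}$
put
\[
J_1(z)=\iint_{Q_1(z)\cap\mathcal S}\tilde u^2,\qquad
J_2(z)=\sum_{1\le k\le L/2}k^{-N-2}\iint_{Q_k(z)}\Theta.
\]
By Fubini's theorem, $\iint_{Q_{L+1}}J_1\ge|Q_1|\tilde J$ and
$\iint_{Q_{L+1}}J_2\le C\tilde J$. Hence there is a point $z_0$ with
$J_2(z_0)<CJ_1(z_0)$, where $C$ does not depend on $R$. In particular
$J_1(z_0)>0$.

Let $A=\|\tilde u\|_{L^2(Q_1(z_0))}$, so that $A^2\ge J_1(z_0)$, and let
$U_R=A^{-1}\tilde u(z_0+\cdot)$. Then
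\[
HU_R=G_R:=V_RU_R^{p-1},\qquad V_R=\eps_RK*U_R^p+c_R,
\]
with $\eps_R=r^{2+2s}A^{2p-2}$ and $c_R=r^2A^{p-2}c_0$. Put
$F_R=G_R\chi_{\{G_R>U_R\}}$. For each fixed $k$, as $R\to\infty$,
\begin{equation}\label{norm}
\|U_R\|_{L^2(Q_1)}=1,\qquad\|F_R\|_{L^2(Q_k)}\le C(k),\qquad
\|\partial_tU_R\|_{L^2(Q_k)}\to0.
\end{equation}
Because $J_1(z_0)>0$, we also have
\begin{equation}\label{contra}
U_R>0\quad\text{and}\quad V_RU_R^{p-2}>1\quad\text{at some point of }Q_1.
\end{equation}

The first and last statements in \eqref{norm} show that
$\int_{B_1}U_R(x,t)^2\,dx\le C(k)$ for $|t|\le4k^2$. Hence
$\inf_{Q_k^+}U_R\le C(k)$, and Lemma \ref{lin}(i) bounds $U_R$ in $L^1(Q_k)$ for
every $k$. Since $H(e^{-t}U_R)\le e^{-t}F_R$, Lemma \ref{lin}(ii) bounds $U_R$
in $L^2(Q_k)$. The same then holds for $G_R\le U_R+F_R$.

Lemma \ref{comp} now applies. Along a subsequence, $U_R\to U$ and $V_R\to V$
locally uniformly, and $U$ is independent of $t$ by \eqref{norm}. Therefore
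$U>0$, $-\Delta U=VU^{p-1}$, and $V=\eps K*U^p+h$ with constants $\eps,h\ge0$.
By Theorem \ref{thmA}, $V\equiv0$. Thus $V_RU_R^{p-2}\to0$ uniformly in $Q_1$,
which contradicts \eqref{contra}.
\end{proof}

\begin{rem}\label{remF}
The conclusion of Theorem \ref{core} also holds in every dimension when
$\alpha<2$ and $1<p\le2$. Indeed, suppose $u(0)>0$. For large $R$ we have
$u\ge cR^{-n}$ and $v\ge cR^{-\alpha}$ in $B_R\times[R^2,2R^2]$. Since $u$ is
bounded and $p\le2$, it follows that $Hu\ge cR^{-\alpha}u$ there. Comparison
with the first Dirichlet eigenfunction of $B_R$ gives
$u(0,2R^2)\ge cR^{-n}\exp(cR^{2-\alpha})\to\infty$, a contradiction. The next
section uses $\alpha\ge n-2$ only through Theorem \ref{core}, so Theorems
\ref{thm1} and \ref{thm2} hold in this range too.
\end{rem}

\section{The case $1<p<p_c$}\label{sec4}

We now prove Theorem \ref{thm2}, and with it Theorem \ref{thm1}. We need
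Quittner's theorem \cite[Theorem~1]{Q21}: if $q>1$ and $(n-2)q<n+2$, then
$Hu=u^q$ has no positive classical solution in $\R^n\times\R$.

\begin{proof}[Proof of Theorem \ref{thm2}]
For a solution of \eqref{two}, put $v=K*u^\lambda$, $g=vu^\sigma$, and
\[
M=u^{1/\gamma}+g^{1/(\gamma+2)}.
\]
The scaling $u\mapsto r^\gamma u(r\cdot z)$ preserves \eqref{two} and replaces
$M$ by $rM(r\cdot z)$. It therefore suffices to find $\delta$ and $C$ such that
$M(0)\le C$ whenever $\overline{Q_1}\subset D$.

If this is impossible, there are solutions $u_j$, with parameters
$\lambda_j\to p$, $\sigma_j\to p-1$, and $\delta_j\to0$, such that
$M_j(0)\to\infty$. In the spirit of \cite{PQS}, let $z_j$ maximize
$(1-|z|)M_j(z)$ over $\overline{Q_1}$, and rescale about $z_j$ with
$r=1/M_j(z_j)$. We obtain solutions, still called $u_j$, in cylinders $Q_{R_j}$
with $R_j\to\infty$, such that
\[
M_j(0)=1\quad\text{and}\quad M_j\le2\quad\text{in }Q_{R_j}.
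\]
In particular $u_j$ and $g_j$ are uniformly bounded in $Q_{R_j}$, and $\{u_j\}$
is locally equicontinuous. After passing to a subsequence, there are two cases.

\medskip\noindent\textbf{Case I.} Suppose $u_j(0)\ge c>0$. By equicontinuity,
$\|u_j\|_{L^2(Q_1)}\ge c$. Lemma \ref{comp} with $\eps_j=1$ gives a limit
$u\not\equiv0$ satisfying $Hu=(K*u^p+h)u^{p-1}$, with $u$ and $Hu$ bounded and
$h\ge0$ constant. This contradicts Theorem \ref{core}.

\medskip\noindent\textbf{Case II.} Suppose $A_j:=u_j(0)\to0$. Then
$g_j(0)\to1$, so $A_j>0$ for large $j$. Let $r_j=\sqrt{A_j}$ and
\[
U_j(z)=A_j^{-1}u_j(r_j\cdot z),\qquad V_j(z)=A_j^{\sigma_j}v_j(r_j\cdot z).
\]
Then $V_j=\eps_jK*U_j^{\lambda_j}$ with $\eps_j=A_j^{\lambda_j+\sigma_j+s}\to0$.
In $Q_{R_j/r_j}$ we have
\[
(1-\delta_j)G_j\le HU_j\le G_j:=V_jU_j^{\sigma_j}=g_j(r_j\cdot z)\le C.
\]
Also $U_j(0)=1$ and $V_j(0)\to1$.

Since $u_j\le C$ in $Q_1$, the part of $V_j$ generated by the values of $U_j$ in
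$Q_{1/r_j}$ is at most $CA_j^{\sigma_j}$, which tends to zero. The remaining
part $h_j$ therefore satisfies $h_j(0)\to1$. By Lemma \ref{ker}(ii),
$V_j\ge h_j\ge c$ in $Q_R^+$ for every fixed $R$ and all large $j$. Hence
$U_j\le C$ in $Q_R^+$. By both parts of Lemma \ref{lin}, $\{U_j\}$ is locally
bounded. It is then locally equicontinuous, so $\|U_j\|_{L^2(Q_1)}\ge c$.

Lemma \ref{comp} applies with $\eps=0$. The limit of $V_j$ is a constant, which
must be $1$. The limit $U$ of $U_j$ satisfies
\[
HU=U^{p-1}\le C\quad\text{in }\R^n\times\R,\qquad U(0)=1.
\]
If $p\le2$, then $HU\ge cU$, so $U(0,t)\ge ce^{ct}t^{-n/2}$ for $t\ge1$. This
contradicts the boundedness of $U$. If $p>2$, then $U>0$ by the strong maximum
principle and the uniqueness of bounded solutions. Since $p<p_c$ implies
$(n-2)(p-1)<n+2$, this contradicts Quittner's theorem.
\end{proof}

\section{The case $p\ge p_c$}\label{sec5}

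\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mu=\alpha-2\in(0,n)$, so that $p_c=(2n-\mu)/(n-2)$. If $u$ is independent
of $t$, then $K*u^p=I*u^p$, where the second convolution is in $\R^n$ and
\begin{equation}\label{riesz}
I(x)=\int_0^\infty K(x,t)\,dt=C(\alpha,\kappa)|x|^{-\mu}.
\end{equation}
It is well known that $|x|^{-\mu}*(1+|x|^2)^{-(2n-\mu)/2}$ is a constant
multiple of $(1+|x|^2)^{-\mu/2}$; see \cite{L83}. Hence a multiple of
$(1+|x|^2)^{-(n-2)/2}$ is an entire solution when $p=p_c$.

Now let $p\ge p_c$ and $A>0$. Let $\mathcal C$ be the set of radial functions
$w\in C(\overline{B_1})$ with $0\le w\le1$, extended by zero to $\R^n$. Define
$F[w]=A^{2p-2}(I*w^p)w^{p-1}$ and
\[
(\mathcal Tw)(r)=\Bigl(1-\int_0^r\rho^{1-n}\int_0^\rho\xi^{n-1}F[w](\xi)\,
d\xi\,d\rho\Bigr)_+,\qquad0\le r\le1.
\]
The map $\mathcal T:\mathcal C\to\mathcal C$ is continuous, and its range is
uniformly Lipschitz. By Schauder's theorem it has a fixed point $w$. This
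function is nonincreasing in $r$, satisfies $w(0)=1$, and solves
$-\Delta w=F[w]$ wherever it is positive in $B_1$.

Suppose $w$ has a first zero $r_0\le1$. Then $w=0$ outside $B_{r_0}$,
$w\in C^2(\overline{B_{r_0}})$, $w'(r_0^-)<0$, and $w^p\in C^1_c(\R^n)$. The
homogeneity of $I$ gives
\[
\int(I*w^p)\,x\cdot\nabla(w^p)=-\frac{2n-\mu}2\int(I*w^p)w^p.
\]
Multiplying the equation by $x\cdot\nabla w$ and by $w$, we obtain the Pohozaev
identity
\[
\Bigl(\frac{2n-\mu}{2p}-\frac{n-2}2\Bigr)\int_{B_{r_0}}|\nabla w|^2
=\frac{r_0}2\int_{\partial B_{r_0}}|\nabla w|^2>0.
\]
This contradicts $p\ge p_c$. Thus $w>0$ in $\overline{B_1}$, and $u=Aw$ is the
required solution.
\end{proof}

\section{Optimality of the initial rate}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm4}]
The condition $p>p_0$ says exactly that $a<n$ and $pa<N$. In this proof all
functions are zero for $t\notin(0,1)$. Let $\rho=|x|+\sqrt t$. For $0\le\beta<N$
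and $k\ge0$ we have
\begin{equation}\label{conv}
K*\bigl(\rho^{-\beta}(1+|x|)^{-k}\bigr)\le Ct^s\rho^{-\beta}(1+|x|)^{-k}
\quad\text{for }0<t<1.
\end{equation}
To see this for $k=0$, scale to $t=1$. The region $Q_{1/2}$ contributes at most
$Ce^{-c|x|^2}$, because $\rho^{-\beta}$ is integrable there. Elsewhere
$\rho(y,t')\ge c(1+|y|)$, and we use
\[
(1+|y|)^{-\beta}\le(1+|x|)^{-\beta}(1+|x-y|)^\beta.
\]
The same elementary inequality reduces the case $k>0$ to the case $k=0$ with
$2\kappa$ in place of $\kappa$. Estimate \eqref{conv} also applies to $\Phi$,
with $s=1$.

Let $\psi=\rho^{-a}(1+|x|)^{-n}$, and let $\Psi$ be the solution of the heat
equation with initial data $|x|^{-a}(1+|x|)^{-n}$. Since $a<n$, we have
$\Psi\le C_0\psi$ and $\Psi(0,t)\ge ct^{-a/2}$ for $0<t<1$. Put
\[
\mathcal N(u)=\Phi*\bigl((K*u^p)u^{p-1}\bigr).
\]
We use \eqref{conv} first with $\beta=pa$ and then with $\beta=a+2$. As
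$(2p-1)a=a+2+2s$, we get
\[
(K*\psi^p)\psi^{p-1}\le C\rho^{-a-2}(1+|x|)^{-n}
\quad\text{and}\quad\mathcal N(\psi)\le C\psi.
\]
The operator $\mathcal N$ is order preserving and homogeneous of degree
$2p-1>1$. Hence, for small $\eps>0$, the iterates $u_0=\eps\Psi$ and
$u_{k+1}=\eps\Psi+\mathcal N(u_k)$ increase and stay below $2\eps C_0\psi$.
Their limit $u$ satisfies $u=\eps\Psi+\mathcal N(u)$ and
$\eps\Psi\le u\le2\eps C_0\psi$. By interior regularity it is a solution of
\eqref{eq} in $\R^n\times(0,1)$. Finally, $\psi\in L^p(\R^n\times(0,1))$ because
$pa<N$ and $p>1$.
\end{proof}

\appendix
\section{Stationary solutions}\label{secA}

For the Choquard equation without the constant $c_0$, results of the following
kind are known; see, for example, \cite{DLQ}. We include a proof which allows
the constant. It uses the method of moving spheres in integral form
\cite{CLO,Li}.

\begin{thm}\label{thmA}
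Suppose $1<p<p_c$ and $\eps,c_0\ge0$. Let $u\in C^2(\R^n)$ be positive, regarded
as a function on $\R^n\times\R$ that is independent of $t$. If
$v=\eps K*u^p+c_0$ is finite and $-\Delta u=vu^{p-1}$ in $\R^n$, then
$v\equiv0$.
\end{thm}

\begin{proof}
If $n\le2$, the positive superharmonic function $u$ is constant, and so
$v\equiv0$. Let $n\ge3$. By the Riesz representation theorem,
\[
u=c_n|x|^{2-n}*(vu^{p-1})+c_1\quad\text{for some }c_1\ge0.
\]
Consequently $m_R:=\min_{\overline{B_R}}u$ satisfies
\begin{equation}\label{mR}
m_R\ge cR^2m_R^{p-1}\min_{\overline{B_R}}v.
\end{equation}

Suppose first that $\eps=0$ and $c_0>0$. If $p\le2$, then \eqref{mR} is
impossible for large $R$, because $m_R\le u(0)$. If $p>2$, then
$1<p-1<(n+2)/(n-2)$, and $-\Delta u=c_0u^{p-1}$ has no positive solution in
$\R^n$ by the theorem of Gidas and Spruck \cite{GS}.

It remains to exclude $\eps>0$. In this case the finiteness of $v$ forces
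$\alpha>2$. By \eqref{riesz}, $v=\eps'|x|^{-\mu}*u^p+c_0$, where $\eps'>0$ and
$\mu=\alpha-2=n-2s$. Thus $v\ge cR^{2s}m_R^p$ in $B_R$, and \eqref{mR} gives
\begin{equation}\label{mR2}
m_R\le CR^{-a},\qquad\text{where }a>(n-2)/2.
\end{equation}

For $\rho>0$ and $0<|x|<\rho$, let $x^\rho=\rho^2x/|x|^2$ and
\[
u_\rho(x)=(\rho/|x|)^{n-2}u(x^\rho),\qquad v_\rho(x)=(\rho/|x|)^\mu v(x^\rho).
\]
For $x,y\in B_\rho\setminus\{0\}$ and $\nu>0$, put
\[
k_\nu(x,y)=|x-y|^{-\nu}-(\rho/|y|)^\nu|x-y^\rho|^{-\nu},\qquad
\omega(y)=(\rho/|y|)^{2n-\mu-p(n-2)}.
\]
Then $0<k_\nu\le|x-y|^{-\nu}$, and $\omega>1$ because $p<p_c$. The substitution
$y\mapsto y^\rho$ in the part of each potential outside $B_\rho$ gives
\begin{equation}\label{kelvin}
\begin{aligned}
u_\rho(x)-u(x)&\ge c_n\int_{B_\rho}k_{n-2}(x,y)
\bigl(\omega v_\rho u_\rho^{p-1}-vu^{p-1}\bigr)\,dy,\\
v_\rho(x)-v(x)&\ge\eps'\int_{B_\rho}k_\mu(x,y)
\bigl(\omega u_\rho^p-u^p\bigr)\,dy.
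\end{aligned}
\end{equation}
Here we have dropped the nonnegative contributions of $c_1$ and $c_0$.

Let $w=(u-u_\rho)_++(v-v_\rho)_+$ and
$\Sigma_\rho=\{x:0<|x|<\rho,\ w(x)>0\}$. Fix $\rho_1$. In $B_{\rho_1}$ the
functions $u$ and $v$ lie between positive constants. Hence, for
$\rho\le\rho_1$, both expressions in parentheses in \eqref{kelvin} are at least
$-C(\rho_1)w$. It follows that
\[
\sup w\le C(\rho_1)\,(\sup w)\,
\sup_x\int_{\Sigma_\rho}\bigl(|x-y|^{2-n}+|x-y|^{-\mu}\bigr)\,dy.
\]
Thus $\Sigma_\rho$ is empty whenever $\rho\le\rho_1$ and $|\Sigma_\rho|$ is
sufficiently small in terms of $\rho_1$.

The set of $\rho\in(0,\infty)$ for which $\Sigma_\rho$ is empty therefore
contains all small $\rho$, and it is closed by continuity. It is also open.
Indeed, if $\Sigma_{\rho_0}$ is empty, then \eqref{kelvin} and $\omega>1$ give
$u_{\rho_0}>u$ and $v_{\rho_0}>v$ in $B_{\rho_0}\setminus\{0\}$, so
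$|\Sigma_\rho|\to0$ as $\rho\to\rho_0$. Hence $\Sigma_\rho$ is empty for every
$\rho$. For $|y|>1$ we take $\rho^2=|y|$ and $x=y/|y|$ to obtain
\[
u(y)\ge|y|^{-(n-2)/2}u(y/|y|).
\]
Thus $m_R\ge cR^{-(n-2)/2}$ for $R\ge1$, which contradicts \eqref{mR2}.
\end{proof}

\end{document}
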